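\documentclass{amsart}
\usepackage{amssymb,amsmath}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\cat}{cat}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}

\begin{document}

\title[Splitting a sphere off the product of lens spaces]
{Splitting a sphere off the product of lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For relatively prime $p$ and $q$ we write down a homotopy equivalence
$L^n_{pq}\times S^n\to L^n_p\times L^n_q$. It gives an elementary proof of Dranishnikov's theorem that $\cat(L^n_p\times L^n_q)=n+1$ for distinct primes $p,q>n/2$. The proof works for all relatively prime $p$ and $q$ and all lens spaces.
\end{abstract}

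\maketitle

\section{Introduction}

The starting point of this note is Rudyak's conjecture~\cite{R} that the Lusternik--Schnirelmann category satisfies $\cat M\ge\cat N$ whenever there is a map $M\to N$ of degree one between closed manifolds. Dranishnikov~\cite{D} proposed to test it on products of lens spaces of dimension $n=2k-1$. For relatively prime $p$ and $q$ he mapped a connected sum of copies of $L^n_p\times S^n$ and $S^n\times L^n_q$ onto $L^n_p\times L^n_q$ with degree one. That connected sum has category $n+1$, which led him to the following

\begin{question}[\cite{D}]\label{qu}
Can $\cat(L^n_p\times L^n_q)$ exceed $n+1$ when $p$ and $q$ are relatively prime?
\end{question}

His main theorem says that it cannot if $p$ and $q$ are large primes.

\begin{thm}[\cite{D}]\label{dr}
If $n=2k-1$ and $p,q\ge k$ are distinct primes, then any lens spaces $L^n_p$ and $L^n_q$ satisfy $\cat(L^n_p\times L^n_q)=n+1$.
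\end{thm}

The proof in~\cite{D} rests on Rudyak's theorem on degree one maps of stably parallelizable manifolds~\cite{R}, a formula for the category of a connected sum, theorems of Kwak~\cite{Kw} and Wall~\cite{Wa} on fake lens spaces, and a comparison of Ganea fibrations. Later Dranishnikov and Scott~\cite{DS} used surgery to prove Rudyak's conjecture for normal maps of degree one with $\dim N\le 2\cat N-3$. The map above is assembled from coverings and is therefore normal. Thus their theorem can be used to remove the restrictions on $p$ and $q$, although this application is not stated in~\cite{DS}.

We use none of these results. Instead we identify the homotopy type of the product.

\begin{thm}\label{split}
Let $n$ be odd and let $p,q>1$ be relatively prime. For any lens spaces $L^n_p$ and $L^n_q$ there is a lens space $L^n_{pq}$ such that $L^n_p\times L^n_q$ is homotopy equivalent to $L^n_{pq}\times S^n$.
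\end{thm}

The homotopy equivalence is given by the formula~\eqref{F}, and checking it comes down to a $2\times 2$ determinant. The category of $L^n_{pq}\times S^n$ is easy to find, and we obtain

\begin{thm}\label{main}
Let $n$ be odd and let $p,q>1$ be relatively prime. Then any lens spaces $L^n_p$ and $L^n_q$ satisfy
$$\cat(L^n_p\times L^n_q)=n+1.$$
\end{thm}

This contains Theorem~\ref{dr} and answers Problem~\ref{qu} in the negative.

Our only tool is a map $S^n\times S^n\to S^n$ obtained by altering the identity of $S^n$ near a moving orbit (Lemma~\ref{mu}). The idea of this alteration is not new. It is the construction by which Crabb~\cite{Cr} turns an $r$-valued section of a sphere bundle into a self-map of degree $1-r$. He traces it to McDuff~\cite{Mc} and to the work of Avvakumov, Karasev, Kudrya and Skopenkov~\cite{AKS,AK}. Maps of bidegree $(1-r,r)$ also occur in the work of Noakes~\cite{No}; see~\cite{Cr}. What we add is the observation that two such maps can be combined into a homotopy equivalence.

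Results related to Theorem~\ref{split} are known in the smooth category. Metzler~\cite{Me} studied diffeomorphisms between products with $3$-dimensional lens spaces as factors, and we claim no novelty for $n=3$. Su and Yang~\cite{SY} classified free actions of cyclic groups on connected sums of copies of $S^n\times S^n$, assuming for $n\ge4$ that the prime factors of the order are large. For odd $n$ they describe the quotients in terms of sphere bundles over lens spaces.

\section{Preliminaries}

\subsection{LS-category}
An open subset of $X$ is \emph{categorical} if its inclusion in $X$ is null-homotopic. The category $\cat X$ is the least $m$ such that $m+1$ categorical sets cover $X$. It is a homotopy invariant, and $\cat S^n=1$. We need two classical inequalities~\cite[Chapter~1]{CLOT}.

\begin{thm}\label{classical}
For connected finite CW complexes $X$ and $Y$,
$$\cat X\le\dim X\qquad\text{and}\qquad \cat(X\times Y)\le\cat X+\cat Y.$$
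\end{thm}

\subsection{Lens spaces}
Throughout, $n=2k-1$, $S^n$ is the unit sphere in $\C^k$, and $\Z_r\subset S^1$ is the group of $r$th roots of unity. A vector of integer weights $\bar c=(c_1,\dots,c_k)$ defines a unitary action of $S^1$ on $\C^k$,
\begin{equation}\label{action}
\xi z=(\xi^{c_1}z_1,\dots,\xi^{c_k}z_k).
\end{equation}
If all $c_i$ are prime to $r$, then $\Z_r$ acts freely on $S^n$, and the orbit space is the lens space $L^n_r(\bar c)$. It depends only on $\bar c$ mod $r$.

For $d\ge1$ let $f_d:S^n\to S^n$ send $z$ to the unit vector in the direction of $(z_1^d,\dots,z_k^d)$. Then
\begin{equation}\label{power}
\deg f_d=d^k\qquad\text{and}\qquad f_d(\xi z)=\xi^df_d(z)\quad\text{for all }\xi\in S^1.
\end{equation}

\subsection{Bidegree}
A map $\mu:S^n\times S^n\to S^n$ has \emph{bidegree} $(d_1,d_2)$ if it has degree $d_1$ in the first variable and degree $d_2$ in the second. Equivalently, $\mu^*\sigma=d_1(\sigma\times1)+d_2(1\times\sigma)$ for a generator $\sigma\in H^n(S^n;\Z)$. It follows that $v\mapsto\mu(v,v)$ has degree $d_1+d_2$, and that $\mu\circ(f\times h)$ has bidegree $(d_1\deg f,\,d_2\deg h)$.

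\section{Some maps of the product of two spheres}

\begin{lem}\label{mu}
Suppose that $\Z_r$ acts freely on $S^n$ by~\eqref{action}. Then there is a map $\mu_r:S^n\times S^n\to S^n$ of bidegree $(1-r,r)$ such that
$$\mu_r(\xi v,w)=\xi\mu_r(v,w)\quad\text{for all }\xi\in\Z_r.$$
\end{lem}

\begin{proof}
Since the action is free and $S^n$ is compact, there is $\epsilon>0$ such that any two distinct points of a $\Z_r$-orbit are more than $2\epsilon$ apart. Take a continuous function $\phi:[0,\infty)\to[0,2]$ equal to $2$ on $[0,\epsilon/2]$ and to $0$ on $[\epsilon,\infty)$. For $v,w\in S^n$ put
$$
M(v,w)=v-\sum_{g\in\Z_r}\phi(|v-gw|)\,gw\ \in\C^k.
$$
At most one term of the sum is nonzero. Substituting $\xi g$ for $g$ shows that $M(\xi v,w)=\xi M(v,w)$ for $\xi\in\Z_r$.

If $v$ and $w$ lie in the same orbit, then $M(v,w)=v-2v=-v$. Conversely, suppose that $M(v,w)=\lambda v$ with $\lambda\le0$. Then the sum equals $(1-\lambda)v$, so some $gw$ is a positive multiple of $v$, and hence $gw=v$. In particular, $M$ never vanishes. We set $\mu_r=M/|M|$. This map has the required equivariance, and
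\begin{equation}\label{preimage}
\mu_r(v,w)=-v\quad\Longleftrightarrow\quad w\in\Z_r v.
\end{equation}

Fix $v$. By~\eqref{preimage}, the preimage of $-v$ under $w\mapsto\mu_r(v,w)$ consists of the $r$ points $g^{-1}v$. Near $g^{-1}v$ this map coincides with
$$
\nu_g:S^n\to S^n,\qquad \nu_g(w)=\frac{v-2gw}{|v-2gw|}.
$$
Replacing $v$ by $tv$, $0\le t\le 1$, deforms $\nu_g$ to the unitary map $w\mapsto-gw$, so $\deg\nu_g=1$. Also, $g^{-1}v$ is the only point that $\nu_g$ sends to $-v$. Hence each of the $r$ local degrees is $1$, and $\mu_r$ has degree $r$ in the second variable.

Finally, the map $v\mapsto\mu_r(v,v)=-v$ has degree $1$, since $n$ is odd. Therefore $\mu_r$ has degree $1-r$ in the first variable.
\end{proof}

\section{The homotopy type and the category of the product}

\subsection{Proof of Theorem~\ref{split}}
For $n=1$ all lens spaces are circles, so we assume that $n\ge3$. Let $L^n_p=L^n_p(\bar\ell)$ and $L^n_q=L^n_q(\bar m)$. Since $p$ and $q$ are relatively prime, there are positive integers $P$ and $Q$ with
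$$p\mid P,\qquad q\mid Q,\qquad P=Q+1.$$
By the Chinese Remainder Theorem we can choose $c_i$ congruent to $\ell_i$ mod $p$, to $m_i$ mod $q$, and to $1$ modulo every prime that divides $PQ$ but not $pq$. Then all $c_i$ are prime to $PQ$. We use the action~\eqref{action} with these weights. The groups $\Z_P$, $\Z_Q$ and $\Z_{pq}$ act freely on $S^n$, and $L^n_p=L^n_p(\bar c)$, $L^n_q=L^n_q(\bar c)$. Put $L^n_{pq}=L^n_{pq}(\bar c)$.

Let $h_a,h_b:S^n\to S^n$ be any maps of degrees $a$ and $b$, where the integers $a$ and $b$ will be chosen below. Using Lemma~\ref{mu}, define $F:S^n\times S^n\to S^n\times S^n$ by
\begin{equation}\label{F}
F(z,w)=\Bigl(\mu_P\bigl(f_q(z),h_a(w)\bigr),\ \mu_Q\bigl(f_p(z),h_b(w)\bigr)\Bigr).
\end{equation}
The formula $\theta(\xi)=(\xi^q,\xi^p)$ defines an isomorphism $\theta:\Z_{pq}\to\Z_p\times\Z_q$. Since $\Z_p\subset\Z_P$ and $\Z_q\subset\Z_Q$, Lemma~\ref{mu} and~\eqref{power} give $F(\xi z,w)=\theta(\xi)F(z,w)$ for $\xi\in\Z_{pq}$. Thus $F$ covers a map
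$$\bar F:L^n_{pq}\times S^n\to L^n_p\times L^n_q,$$
which induces the isomorphism $\theta$ on fundamental groups.

The bidegrees of the two components of $F$ are the rows of the matrix
$$
A=\begin{pmatrix}(1-P)q^k&Pa\\ (1-Q)p^k&Qb\end{pmatrix}.
$$
Substituting $P=Q+1$, we find
$$
\det A=(Q^2-1)p^k\cdot a-Q^2q^k\cdot b.
$$
Every prime factor of $(Q^2-1)p^k$ divides $Q^2-1$, because $p\mid Q+1$. Every prime factor of $Q^2q^k$ divides $Q$. So these two numbers are relatively prime, and we choose $a$ and $b$ with $\det A=1$.

Now $F$ induces an automorphism of $H^n(S^n\times S^n;\Z)$, and it acts on $H^{2n}$ as multiplication by $\det A=1$. Hence it induces isomorphisms on integral cohomology and homology. As $S^n\times S^n$ is simply connected, $F$ is a homotopy equivalence. Therefore $\bar F$ induces isomorphisms on $\pi_i$ for $i\ge2$ as well as on $\pi_1$. By Whitehead's theorem, $\bar F$ is a homotopy equivalence.\qed

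\subsection{The computation of the category}
The next proposition is well known. We include a proof for completeness; the lower bound uses the join construction of Schwarz~\cite{Sch}.

\begin{prop}\label{sphere}
For every lens space $L^n_r$ with $r>1$ we have $\cat(L^n_r\times S^n)=n+1$.
\end{prop}

\begin{proof}
Let $X=L^n_r\times S^n$. Theorem~\ref{classical} gives $\cat X\le n+1$.

For the lower bound we use cohomology with coefficients in $\Z/r$. The space $L^n_r$ is the $n$-skeleton of an infinite lens space $B\Z_r$, which has one cell in each dimension and cellular boundary maps divisible by $r$. So the restriction $H^n(B\Z_r)\to H^n(L^n_r)=\Z/r$ is an isomorphism. Let $u:X\to L^n_r\subset B\Z_r$ be the projection. Let $\alpha,\beta\in H^n(X)$ be the pull-backs of generators of $H^n(B\Z_r)$ and $H^n(S^n)$ respectively. By the K\"unneth formula, $\alpha\smile\beta\ne0$.

Assume that $X$ is covered by categorical sets $U_0,\dots,U_n$, and put $V=U_1\cup\dots\cup U_n$. The $\Z_r$-covering of $X$ classified by $u$ is trivial over each $U_i$. These trivializations and a partition of unity on $V$ define an equivariant map from the preimage of $V$ to the join $J$ of $n$ copies of $\Z_r$. Hence $u|_V$ factors up to homotopy through the $(n-1)$-dimensional complex $J/\Z_r$, and $\alpha|_V=0$. We also have $\beta|_{U_0}=0$. Therefore $\alpha\smile\beta$ comes from $H^{2n}(X,V\cup U_0)=0$, a contradiction.
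\end{proof}

\subsection{Proof of Theorem~\ref{main}}
By Theorem~\ref{split}, the homotopy invariance of the category, and Proposition~\ref{sphere},
$$
\cat(L^n_p\times L^n_q)=\cat(L^n_{pq}\times S^n)=n+1.
$$
\qed

\begin{rem}
The reason for passing from $p,q$ to $P,Q$ is that the first column of $A$ must consist of relatively prime numbers. If $p$ and $q$ are odd, then $1-p$ and $1-q$ are both even, so $\mu_p$ and $\mu_q$ would not do. For $p=3$, $q=2$ and $n=3$ no change is needed: with $P=3$, $Q=2$, $a=3$ and $b=5$ we get
$A=\left(\begin{smallmatrix}-8&9\\-9&10\end{smallmatrix}\right)$.
\end{rem}

\begin{thebibliography}{CLOT}

\bibitem[AKS]{AKS} S.~Avvakumov, R.~Karasev, A.~Skopenkov, \emph{Stronger counterexamples to the topological Tverberg conjecture}, Combinatorica 43 (2023).

\bibitem[AK]{AK} S.~Avvakumov, S.~Kudrya, \emph{Vanishing of all equivariant obstructions and the mapping degree}, Discrete Comput. Geom. 66 (2021).

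\bibitem[CLOT]{CLOT} O.~Cornea, G.~Lupton, J.~Oprea, D.~Tanr\'e, \emph{Lusternik--Schnirelmann category}, Math. Surveys Monogr. 103, Amer. Math. Soc., 2003.

\bibitem[Cr]{Cr} M.~C.~Crabb, \emph{Multivalued sections and self-maps of sphere bundles}, arXiv:2208.09637.

\bibitem[D]{D} A.~Dranishnikov, \emph{The LS category of the product of lens spaces}, Algebr. Geom. Topol. 15 (2015), 2983--3008; arXiv:1409.8316.

\bibitem[DS]{DS} A.~Dranishnikov, J.~Scott, \emph{Surgery approach to Rudyak's conjecture}, arXiv:2008.06002.

\bibitem[Kw]{Kw} J.~H.~Kwak, \emph{The stable parallelizability of a smooth homotopy lens space}, J. Pure Appl. Algebra 50 (1988).

\bibitem[Mc]{Mc} D.~McDuff, \emph{Configuration spaces of positive and negative particles}, Topology 14 (1975), 91--107.

\bibitem[Me]{Me} W.~Metzler, \emph{Diffeomorphismen zwischen Produkten mit dreidimensionalen Linsenr\"aumen als Faktoren}, Dissertationes Math. 65 (1969).

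\bibitem[No]{No} J.~L.~Noakes, \emph{Self-maps of sphere bundles I}, J. Pure Appl. Algebra 10 (1977).

\bibitem[R]{R} Yu.~B.~Rudyak, \emph{On category weight and its applications}, Topology 38 (1999), 37--55.

\bibitem[Sch]{Sch} A.~S.~Schwarz, \emph{The genus of a fiber space}, Amer. Math. Soc. Transl. (2) 55 (1966), 49--140.

\bibitem[SY]{SY} Y.~Su, J.~Yang, \emph{Free cyclic group actions on highly-connected $2n$-manifolds}, arXiv:1911.13186.

\bibitem[Wa]{Wa} C.~T.~C.~Wall, \emph{Surgery on compact manifolds}, Academic Press, 1970.

\end{thebibliography}

\end{document}
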